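\documentclass[twocolumn,aps,pra,amsmath,amssymb,floatfix]{revtex4-1}

\begin{document}

\title{Cooling rubidium to the Bose-Einstein transition in a bare quadrupole trap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show, within the standard kinetic model of evaporative cooling, that a gas in a static magnetic quadrupole trap can reach the Bose-Einstein transition with no optical trap, plug or bias field. The phase-space density at which Majorana loss stops the cooling is found in closed form and grows steeply with atom number. For $^{87}$Rb with a vacuum lifetime of 16 seconds, a gradient of 160 G/cm and an initial phase-space density of $2.1\times10^{-6}$, a two-stage ramp brings $2.0\times10^9$ atoms to the ideal-gas critical point in less than 9 seconds, with at least $3.5\times10^6$ atoms left. Bose statistics and Majorana, background and three-body losses are included. With $4.7\times10^9$ atoms, the transition is reached even if the evaporation rate saturates at high density. These are analytical bounds for the model. No experiment is reported, and the growth of the condensate is not treated.
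\end{abstract}

\maketitle

\section{Introduction}

A pair of coils with opposite currents makes the simplest trap for evaporative cooling, but atoms escape through its field zero by Majorana spin flips. Bose-Einstein condensate (BEC) experiments that start from this trap therefore add a rotating bias field \cite{Petrich95}, an optical plug \cite{Davis95,Heo11,Dubessy12} or a displaced optical dipole trap (ODT) \cite{Lin09}. Xiong et al.\ \cite{Xiong13} combined the last method with light induced atom desorption (LIAD) in a single glass cell. Their trap lifetime was only 16 s, yet they crossed the transition with $2.7\times10^5$ atoms and completed the evaporation in 9.5 s. Here we ask whether such an apparatus can do without the ODT as well.

The accepted answer is no. Other compact or fast setups use a plug \cite{Gotlibovych12}, an ODT \cite{Pur23} or a field with a nonzero minimum \cite{Wilson26}. In the bare trap, the phase-space density (PSD) stalled at $10^{-4}$ in Ref.~\cite{Xiong13}. The highest bare-trap value we know of is $5\times10^{-2}$, obtained with sodium by Heo et al.\ \cite{Heo11}. The closest earlier analyses are theirs and that of Dubessy et al.\ \cite{Dubessy12}. Both add Majorana loss to rate equations for evaporation and account for the stall in their own experiments. A recent theoretical study also regards condensation in this trap as precluded by the loss \cite{Arvizu26}.

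In this work, we show that in the standard kinetic model the stall is a consequence of finite atom number. The model is that of Luiten, Reynolds and Walraven \cite{Luiten96}, extended to bosons by Yamashita et al.\ \cite{Yamashita99}, and the spin-flip cross section is also known \cite{Alarcon19}. Our contributions are a closed formula for the highest PSD, a criterion that bounds a whole cooling trajectory by a few inequalities, and explicit ramps that reach the critical PSD of 2.6. The ramps use the gradient, lifetime and initial PSD of Ref.~\cite{Xiong13}. They need 15 to 36 times more atoms. For comparison, LIAD has been used to load $3.5\times10^9$ Rb atoms into a magneto-optical trap \cite{Klempt06}.

\section{Theoretical setup}

\subsection{The quadrupole trap}

Atoms of mass $m$ in the state $|F=1,m_F=-1\rangle$ have the potential energy
\begin{equation}
U=\mu B'\sqrt{r_\perp^2/4+y^2}+mgy ,
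\end{equation}
where $\mu=\mu_B/2$ and $B'$ is the gradient along the vertical axis $y$. We write $\ell=k_BT/\mu B'$, $\kappa=mg/\mu B'<1$, $\lambda=(2\pi\hbar^2/mk_BT)^{1/2}$ and $\bar v=4\hbar/m\lambda$. The effective volume is \cite{Lin09}
\begin{equation}
V=\int e^{-U/k_BT}d^3r=\frac{32\pi\ell^3}{(1-\kappa^2)^2}.
\end{equation}
Since $U$ is homogeneous of degree one, the region $U<uk_BT$ has volume $Vu^3/6$. With the total energy $\varepsilon$ in units of $k_BT$, the density of states is then $(V/\lambda^3)\rho(\varepsilon)$, where $\rho=\varepsilon^{7/2}/\Gamma(9/2)$.

A microwave or radio frequency knife sets the trap depth $\eta k_BT$. The model \cite{Luiten96,Yamashita99} assumes ergodic motion and the truncated distribution
\begin{equation}
f(\varepsilon)=\frac{1}{e^{\varepsilon}/z-1}\quad(\varepsilon<\eta),
\label{eq:f}
\end{equation}
with $f=0$ above $\eta$. The fugacity $z$ is essentially the peak PSD when it is small. The transition is at $z=1$, where the peak PSD is 2.6.

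We will need the regularized incomplete gamma function $P_a(\eta)$ and the integral
\begin{equation}
I_a(\eta)=\int_0^\eta(\eta-\varepsilon)\frac{\varepsilon^{a-1}e^{-\varepsilon}}{\Gamma(a)}d\varepsilon=\eta P_a-aP_{a+1}.
\end{equation}
The moments of $\rho e^{-\varepsilon}$ on $[0,\eta]$ are $M_0=P_{9/2}$, $M_1=\frac92P_{11/2}$ and $M_2=\frac{99}{4}P_{13/2}$. We set $c=M_1/M_0$ and $D=M_2-cM_1$. Table~\ref{tab:P} lists the values used below.

\begin{table}[b]
\caption{\label{tab:P}Constants for the two truncation factors. They follow from $P_{1/2}=\mathrm{erf}\sqrt\eta$ and $P_{a+1}=P_a-\eta^ae^{-\eta}/\Gamma(a+1)$.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\eta$&$P_{5/2}$&$P_{7/2}$&$P_{9/2}$&$P_{11/2}$&$P_{13/2}$\\
8&0.99316&0.97488&0.93312&0.85887&0.75087\\
6&0.96521&0.89944&0.78669&0.63636&0.47236\\ \hline
$\eta$&$P_{15/2}$&$I_{11/2}$&$I_{13/2}$&$c$&$D$\\
8&0.61795&2.7412&1.9903&4.1419&2.5758\\
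6&0.32097&1.2202&0.7478&3.6401&1.2671
\end{tabular}
\end{ruledtabular}
\end{table}

Each loss process is described by a spectrum $L(\varepsilon)$. This is the number of atoms removed per unit time and unit $\varepsilon$, divided by $zV/\lambda^3$.

\subsection{Majorana loss}

Spin flips occur within about $\sqrt{\lambda\ell}$ of the field zero. For $\lambda\ll\ell$, an atom crosses this region on a straight line and sees a field $\mathbf B_\perp+\dot{\mathbf B}t$. By Majorana's formula \cite{Majorana32}, it leaves the trapped state with probability $2p-p^2$, where $p=\exp(-\pi\mu B_\perp^2/2\hbar|\dot{\mathbf B}|)$. The integral of this probability over the plane of $\mathbf B_\perp$ is $3\hbar|\dot{\mathbf B}|/\mu$.

A density $n$ in position space is a density $4n/B'^3$ in field space, and it moves there at the speed $|\dot{\mathbf B}|$. The direction average of $|\dot{\mathbf B}|^2$ is $B'^2v^2/2$. Atoms of speed $v$ are therefore lost at the total rate $6n\hbar v^2/\mu B'$, in agreement with Eq.~(12) of Ref.~\cite{Alarcon19}. Integration over the momenta at the field zero gives
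\begin{equation}
L_m=\Gamma_m\frac{\varepsilon^{3/2}}{\Gamma(5/2)}\frac fz,\qquad
\Gamma_m=\chi(1-\kappa^2)^2\frac{\hbar}{m\ell^2},
\label{eq:Lm}
\end{equation}
with $\chi=9/16\pi=0.179$. This is the scaling law of Ref.~\cite{Petrich95} with its coefficient fixed. In a deep trap at small $z$, the lost atoms carry $\frac52k_BT$ on average, as in Ref.~\cite{Dubessy12}.

\subsection{Evaporation and other losses}

An atom evaporates with energy $\eta+x$ when two trapped atoms collide and leave the partner with energy $\varepsilon_3=\varepsilon_1+\varepsilon_2-\eta-x$. Using $f=ze^{-\varepsilon}(1+f)$, the ergodic collision integral \cite{Luiten96,Yamashita99} becomes
\begin{align}
L_e(\eta+x)={}&\xi\gamma e^{-\eta-x}\int_0^{\eta-x}\!d\varepsilon_3\,\rho(\varepsilon_3)e^{-\varepsilon_3}(1+f_3)\nonumber\\
&\times\int_{\varepsilon_3+x}^{\eta}\!d\varepsilon_1\,(1+f_1)(1+f_2)
\label{eq:Le}
\end{align}
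for $0<x<\eta$. Here $\gamma=z\sigma\bar v/\lambda^3$, and $\sigma=8\pi a_s^2$ is the elastic cross section.

The standard model has $\xi=1$, which we call case A. In a collisionally thick cloud, the evaporation rate no longer grows with $\gamma$ \cite{Ma03}. To test the sensitivity to this effect, we also treat case B, in which $\xi(t)$ is any function with
\begin{equation}
(1+\gamma\ell/\bar v)^{-1}\le\xi\le1 .
\label{eq:xi}
\end{equation}
Thus $\xi\gamma\ge\tilde\gamma$, where $\tilde\gamma=\gamma$ in case A and $1/\tilde\gamma=1/\gamma+\ell/\bar v$ in case B.

Background collisions give $L_b=\Gamma_b\rho f/z$. Three-body recombination removes each atom at the local rate $K_3n(\mathbf r)^2$. We call its spectrum $L_3$ and define $\Gamma_3=K_3z^2/27\lambda^6$.

For $^{87}$Rb we take $a_s=5.3$ nm and $K_3=4.3\times10^{-29}$ cm$^6$/s \cite{Burt97}. At $B'=160$ G/cm one has $\kappa=0.191$. With $T$ in $\mu$K and rates in s$^{-1}$,
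\begin{align}
V/\lambda^3&=1.062\times10^5\,T^{9/2}, &\Gamma_b&=1/16,\nonumber\\
\gamma&=1677\,zT^2, &\Gamma_m&=35.1\,T^{-2},\nonumber\\
\bar v/\ell&=8385\,T^{-1/2}, &\Gamma_3&=0.037\,z^2T^3 .
\label{eq:rates}
\end{align}
The loss rates are rounded up, and $\gamma$ and $\bar v/\ell$ are rounded down. For $z=2.1\times10^{-6}$, $T=90$ and $\eta=8$, the atom number is $1.3\times10^8$, which matches the initial cloud of Ref.~\cite{Xiong13}.

\subsection{Rate equations}

Let $\alpha=\dot z/z$ and $\beta=\dot T/T$. At fixed physical energy, $\partial_tf=f(1+f)(\alpha+\beta\varepsilon)$. Lowering the knife spills atoms but preserves the form of Eq.~(\ref{eq:f}), so spilling changes neither $z$ nor $T$. The remaining changes of number and energy are caused by $L=L_e+L_m+L_b+L_3$. These two balances are equivalent to requiring, for every constant $\varepsilon_*$,
\begin{equation}
\int_0^\eta w\,(\alpha+\beta\varepsilon)(\varepsilon_*-\varepsilon)\,d\varepsilon=W(\varepsilon_*),
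\label{eq:master}
\end{equation}
where
\begin{align}
W(\varepsilon_*)&=\int_0^\infty L(\varepsilon)(\varepsilon-\varepsilon_*)\,d\varepsilon,\\
w(\varepsilon)&=\frac{\rho f(1+f)}{z}=\rho\sum_{k\ge1}kz^{k-1}e^{-k\varepsilon}.
\label{eq:w}
\end{align}
Equations (\ref{eq:f})--(\ref{eq:w}) define the model to which our results apply.

\section{Cooling to the transition}

\subsection{Evaporation limited by Majorana loss}

We first take a classical gas at constant $\eta$ and $B'$, with $\xi=1$ and $\Gamma_b=\Gamma_3=0$. The only parameter is
\begin{equation}
R=\frac{\gamma}{\Gamma_m}=\frac{N\sigma}{8\pi\chi M_0\ell\lambda}\propto zT^4 .
\end{equation}
Equation (\ref{eq:master}) at $\varepsilon_*=c$, together with its derivative in $\varepsilon_*$, gives
\begin{equation}
-\beta=\Gamma_m(A_TR-a_T),\qquad \alpha=\Gamma_m(A_zR-a_z),
\end{equation}
with
\begin{align}
A_T&=e^{-\eta}[I_{13/2}+(\eta-c)I_{11/2}]/D,\nonumber\\
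a_T&=(cP_{5/2}-\tfrac52P_{7/2})/D,\nonumber\\
A_z&=cA_T-e^{-\eta}I_{11/2}/M_0,\nonumber\\
a_z&=ca_T+P_{5/2}/M_0 .
\end{align}
For $\eta=8$ these are $1.6365\times10^{-3}$, $0.6508$, $5.7928\times10^{-3}$ and $3.7599$, respectively.

Both $C=4A_T-A_z$ and $C'=a_z-4a_T$ are positive, so $\dot R/R=\alpha+4\beta=-\Gamma_m(CR+C')$ is negative. The PSD peaks when $R$ has fallen to $R_s=a_z/A_z=649$, and $T$ is still falling at that point. We integrate $d\ln z/d\ln R=-(A_zR-a_z)/(CR+C')$ from the initial value $R_0>R_s$ and obtain
\begin{equation}
\frac{z_{\max}}{z_0}=\left(\frac{R_0+R_1}{R_s+R_1}\right)^{\nu+\nu'}\left(\frac{R_s}{R_0}\right)^{\nu'} .
\label{eq:ceiling}
\end{equation}
Here $R_1=C'/C=1536$, $\nu=A_z/C=7.69$ and $\nu'=a_z/C'=3.25$.

The species and the value of $\chi$ enter only through $R_0$. At fixed $z_0$ we have $R_0\propto N_0^{8/9}$, so the ceiling grows as $N_0^{6.8}$ for a large initial number $N_0$. The cloud of Ref.~\cite{Xiong13} has $R_0=6.6\times10^3$ and $z_{\max}=2\times10^{-3}$. For $N_0=4\times10^8$, only three times more, Eq.~(\ref{eq:ceiling}) gives $z_{\max}\approx1$. The omitted effects are important at that point, and we now restore them.

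\subsection{A cooling criterion}

The ratio $w/\rho e^{-\varepsilon}$ decreases with $\varepsilon$. The mean $\bar\varepsilon$ of $\varepsilon$ under the weight $w$ is therefore at most $c$. Setting $\varepsilon_*=\bar\varepsilon$ in Eq.~(\ref{eq:master}) gives
\begin{equation}
-\beta\int_0^\eta w(\varepsilon-\bar\varepsilon)^2d\varepsilon=W(\bar\varepsilon).
\end{equation}
The integral can only grow if $\bar\varepsilon$ is replaced by $c$. The term $k=1$ of Eq.~(\ref{eq:w}) then contributes $D$. Each later term contributes at most
\[
z^{k-1}k^{-7/2}\left(c^2-\frac{9c}{k}+\frac{99}{4k^2}\right)\le zk^{-7/2}c^2 .
\]
Since $W$ is a decreasing function, any $\varepsilon_*>c$ with $W(\varepsilon_*)>0$ yields
\begin{equation}
-\beta\ge\frac{W(\varepsilon_*)}{D+0.127c^2z}>0 .
\label{eq:cool}
\end{equation}

For any slope $s$, Eq.~(\ref{eq:master}) can also be written as
\begin{equation}
(\alpha+s\beta)\int_0^\eta w(\varepsilon_*-\varepsilon)\,d\varepsilon=W(\varepsilon_*)-\beta Q,
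\end{equation}
where $Q=\int_0^\eta w(\varepsilon-s)(\varepsilon_*-\varepsilon)d\varepsilon$. The integral on the left is positive for $\varepsilon_*>c$. Hence
\begin{equation}
W(\varepsilon_*)>0,\quad Q\ge0\quad\Longrightarrow\quad-\frac{d\ln z}{d\ln T}>s .
\label{eq:crit}
\end{equation}
Judging a ramp by such a local slope follows the approach of Sackett et al.\ \cite{Sackett97}. We use it here to confine the trajectory without integrating the equations. This requires lower bounds on $W$ and $Q$. We derive them for $z\le1$, $\eta\ge6$, $c<\varepsilon_*\le\eta$, $\varepsilon_*\ge3.65$ and $\frac32\le s<\varepsilon_*$.

\emph{Evaporation.} Dropping the factors $1+f$ in Eq.~(\ref{eq:Le}) gives $L_e\ge\tilde\gamma e^{-\eta-x}I_{9/2}(\eta-x)$. Convolution with $e^{-x}$ raises the index of $I_a$ by one, and convolution with $xe^{-x}$ raises it by two. Evaporation thus contributes at least $\tilde\gamma w_e$ to $W$, with
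\begin{equation}
w_e=e^{-\eta}[I_{13/2}+(\eta-\varepsilon_*)I_{11/2}].
\label{eq:we}
\end{equation}

\emph{Background and Majorana loss.} We expand $f/z=\sum_kz^{k-1}e^{-k\varepsilon}$ and keep the first term exactly. For $k\ge2$ we use $z^{k-1}\le z$ and $P_{7/2}(k\eta)\ge P_{7/2}(12)>0.998$. The sums over $k$ are given by $\zeta(\frac52)=1.34149$, $\zeta(\frac72)=1.12673$ and $\zeta(\frac92)=1.05471$. These two losses reduce $W$ by at most $\Gamma_bw_b+\Gamma_mw_m$, with
\begin{align}
w_b&=\varepsilon_*M_0-M_1+0.055\,\varepsilon_*z,\\
w_m&=\varepsilon_*P_{5/2}-\tfrac52P_{7/2}+(0.342\,\varepsilon_*-0.316)z .
\end{align}

\emph{Three-body loss.} We replace $\varepsilon_*-\varepsilon$ by its positive part, remove the truncation, and expand $n^2f$ in powers of $z$. The reduction of $W$ is at most
\begin{equation}
\Gamma_3\sum_{i,j,k\ge1}z^{q-3}\,\frac{27}{q^3(ijk)^{3/2}}\,\langle(\varepsilon_*-X)_+\rangle ,
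\end{equation}
where $q=i+j+k$. The energy $X$ is the sum of independent, gamma-distributed potential and kinetic energies. Its mean is $\bar X=3/q+3/(2k)$ and its variance is $\Delta^2=3/q^2+3/(2k^2)$. The inequality $(t-b)_+\le t^2/4b$, valid for $b>0$, gives
\[
\langle(\varepsilon_*-X)_+\rangle\le\varepsilon_*-\bar X+\frac{\Delta^2}{4(\varepsilon_*-\bar X)} .
\]
For $q=3$ this is below $\varepsilon_*-2$. The three terms with $q=4$ have total weight below 0.45, and their average is below $\varepsilon_*-1.6$. For $q\ge5$ we use $\langle(\varepsilon_*-X)_+\rangle\le\varepsilon_*$. The weight at $q=5$ is 0.206. Since $q^3\ge27ijk$, the weight of all $q\ge6$ is at most
\[
\zeta(\tfrac52)^3-1-3\,(2^{-5/2}+3^{-5/2}+4^{-5/2})<0.598 .
\]
The reduction of $W$ is therefore at most $\Gamma_3w_3$, with
\begin{equation}
w_3=\varepsilon_*-2+0.45(\varepsilon_*-1.6)z+0.81\,\varepsilon_*z^2 .
\end{equation}

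Together, these bounds give
\begin{equation}
W\ge\tilde\gamma w_e(1-\Lambda),\qquad
\Lambda=\frac{\Gamma_bw_b+\Gamma_mw_m+\Gamma_3w_3}{\tilde\gamma w_e}.
\label{eq:Lambda}
\end{equation}

\emph{The moment $Q$.} Its integrand is negative beyond $\eta$, so extending the terms $k\ge2$ to infinity gives a lower bound. Term $k$ becomes
\[
z^{k-1}k^{-7/2}\left[\left(\frac{9}{2k}-s\right)\left(\varepsilon_*-\frac{9}{2k}\right)-\frac{9}{2k^2}\right].
\]
For $k\ge3$ the bracket is negative, and we may replace $z^{k-1}$ by $z^2$. Summing, with $\zeta(\frac{11}{2})=1.02520$, we find $Q\ge Q_-$, where
\begin{align}
Q_-={}&(s+\varepsilon_*)M_1-s\varepsilon_*M_0-M_2\nonumber\\
&+2^{-7/2}\left[(\tfrac94-s)(\varepsilon_*-\tfrac94)-\tfrac98\right]z\nonumber\\
&+\left[0.0473(s+\varepsilon_*)-0.0384\,s\varepsilon_*-0.077\right]z^2 .
\label{eq:Q}
\end{align}

The function $Q_-$ is concave in $z$. By Eq.~(\ref{eq:rates}), $\Lambda$ is a sum of products of powers of $z$ and $T$ with positive coefficients, so it is convex in $(\ln T,\ln z)$. Consequently, if $\Lambda<1$ and $Q_-\ge0$ at both ends of a straight segment in this plane, the criterion (\ref{eq:crit}) holds along the entire segment.

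\subsection{Evaporation with a 16 second lifetime}

The ramp has two stages at a fixed gradient of 160 G/cm. The knife is held at $\eta=8$ until $T=7$ $\mu$K. It is then lowered to $\eta=6$ and kept there. The initial fugacity is $z_0=2.1\times10^{-6}$. The initial temperature is $T_0=165$ $\mu$K in case A and 200 $\mu$K in case B, which corresponds to $2.0\times10^9$ and $4.7\times10^9$ atoms.

\emph{With this ramp, the solution of the model reaches $z=1$ in less than 9 s. At least $3.5\times10^6$ atoms remain in case A, and at least $5.1\times10^6$ in case B. The same holds if any of $\Gamma_b$, $\Gamma_m$ and $\Gamma_3$ is smaller than in Eq.~(\ref{eq:rates}).}

To prove this, we confine the trajectory between two polygonal curves in the $(\ln T,\ln z)$ plane and bound the cooling rate between them.

\begin{table}[t]
\caption{\label{tab:curve}The lower curves. Each complete row describes the segment from the previous point to the listed $(T,z)$. The number $s$ is an upper bound on its slope $-\Delta\ln z/\Delta\ln T$. $Q_-$ is the smaller endpoint value of Eq.~(\ref{eq:Q}), rounded down. $\Lambda_i$ and $\Lambda_f$ are the initial and final values of $\Lambda$, rounded up.}
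\begin{ruledtabular}
\begin{tabular}{cccccccc}
$T$ ($\mu$K)&$z$&$\eta$&$s$&$\varepsilon_*$&$Q_-$&$\Lambda_i$&$\Lambda_f$\\ \hline
\multicolumn{8}{c}{Case A}\\
165&$2.1\times10^{-6}$&&&&&&\\
80&$1.95\times10^{-5}$&8&3.10&6.80&0.008&0.95&0.49\\
7&0.06&8&3.30&7.50&0.025&0.95&0.75\\
3&0.55&6&2.62&5.50&0.037&0.16&0.62\\
2.3&1&6&2.30&5.15&0.032&0.42&0.81\\ \hline
\multicolumn{8}{c}{Case B}\\
200&$2.1\times10^{-6}$&&&&&&\\
100&$1.86\times10^{-5}$&8&3.15&6.95&0.023&0.91&0.49\\
11&0.027&8&3.30&7.45&0.006&0.79&0.92\\
7&0.10&8&2.90&6.45&0.061&0.41&0.78\\
3.8&0.47&6&2.55&5.30&0.021&0.30&0.89\\
3&0.77&6&2.10&4.85&0.066&0.58&0.96\\
2.5&1&6&1.50&4.42&0.038&0.66&0.96
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Lower curve.} Table~\ref{tab:curve} defines a curve from the initial state to $z=1$. Its entries follow by substitution into Eqs.~(\ref{eq:rates}) and (\ref{eq:we})--(\ref{eq:Q}). For example, the last point of case B has $\tilde\gamma=3521$, $w_e=6.632\times10^{-3}$, $w_b=0.857$, $w_m=3.213$ and $w_3=7.269$, so that
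\[
\Lambda=\frac{0.05+18.05+4.20}{23.35}<0.96 .
\]
Every segment has $Q_->0$ and $\Lambda<1$ at both ends. By Eq.~(\ref{eq:crit}), a state on the curve cools and moves to the side of larger $z$. The trajectory cannot pass below the curve.

\emph{Upper curve.} The double integral in Eq.~(\ref{eq:Le}) decreases with $x$, because its domain shrinks and $f_2$ decreases. Evaporated atoms thus have a mean energy of at most $\eta+1$. All other lost atoms have $\varepsilon<\eta$. Hence $W(\eta+1)\le0$. While $\beta<0$, Eq.~(\ref{eq:master}) then implies
\begin{equation}
-\frac{d\ln z}{d\ln T}\le\frac{\int w\,\varepsilon(\eta+1-\varepsilon)\,d\varepsilon}{\int w\,(\eta+1-\varepsilon)\,d\varepsilon}
\le\frac{(\eta+1)M_1-M_2}{(\eta+1)M_0-M_1}.
\end{equation}
The last step again uses that $w/\rho e^{-\varepsilon}$ decreases. The bound is below 3.58 for $\eta=8$ and below 3.17 for $\eta=6$. As long as the gas cools, it therefore stays below the polygonal curve through
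\[
(T,z)=(T_0,z_0),\ (20,0.008),\ (7,0.35),\ (5,1).
\]

\emph{Cooling rate.} The two curves and the line $z=1$ enclose a polygon. We cut it into three parts at 20 $\mu$K and 7 $\mu$K, and apply Eqs.~(\ref{eq:cool}) and (\ref{eq:Lambda}) with $\varepsilon_*=4.15$ for $\eta=8$ and $\varepsilon_*=3.65$ for $\eta=6$. This gives $w_e=4.208\times10^{-3}$ and $8.961\times10^{-3}$. Where $\Lambda<1$, the function $1/[\tilde\gamma(1-\Lambda)]=\sum_{j\ge0}\Lambda^j/\tilde\gamma$ is convex in $(\ln T,\ln z)$ for the same reason as $\Lambda$. It is therefore enough to evaluate the bounds at the vertices of each part.

(i) Above 20 $\mu$K, all vertices have $\Lambda<0.04$. The largest value is 0.035, at $(20,3.76\times10^{-3})$ on the lower curve of case B. Thus $-\beta>1.5\times10^{-3}\tilde\gamma$. In this range both lower curves have slopes above 3, so $\gamma\ge\gamma_0T_0/T$. The initial rate $\gamma_0$ is 95.9 s$^{-1}$ in case A and 140.9 s$^{-1}$ in case B. It follows that
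\[
\int_{20}^{T_0}\frac{dT}{T\tilde\gamma}\le\frac{1-20/T_0}{\gamma_0}+\frac{2(\sqrt{T_0}-\sqrt{20})}{8385},
\]
where the last term is present only in case B. The result is below $9.2\times10^{-3}$ s in both cases, so this part takes less than 6.2 s.

(ii) Between 20 and 7 $\mu$K, the bound on $W$ is smallest at the same vertex, where it exceeds 4.3 s$^{-1}$. With $z\le0.35$ we get $-\beta>1.25$ s$^{-1}$. This part takes less than 0.9 s.

(iii) Below 7 $\mu$K, the bound on $W$ is smallest at $(5,1)$ in case B, where it exceeds 2.1 s$^{-1}$. Thus $-\beta>0.7$ s$^{-1}$, and this part takes less than 1.6 s.

The temperature decreases throughout the polygon. The knife is therefore always being lowered, and the upper curve remains valid. The trajectory can leave only through $z=1$, and it does so within 8.7 s. The temperature is then at least 2.3 $\mu$K in case A and 2.5 $\mu$K in case B. The stated atom numbers follow from $N\ge P_{9/2}(6)V/\lambda^3$. Only upper bounds on the three loss rates were used, which completes the proof.

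\subsection{Range of validity}

The result is a statement about the kinetic model, and four points limit its use as a prediction.

First, measured values of $\chi$ scatter widely. The loss data of Ref.~\cite{Xiong13} correspond to 0.04, and Ref.~\cite{Heo11} finds 0.14. Both are covered by our bound. The data of Refs.~\cite{Petrich95,Lin09}, as converted in Ref.~\cite{Heo11}, give 0.58 and 0.87, for which Table~\ref{tab:curve} does not apply. Our value 0.179 is the leading term for $\lambda\ll\ell$, and $\ell/\lambda$ stays above 34 during the ramps.

Second, the cloud becomes collisionally thick, with $\gamma\ell/\bar v\approx2$ at the end of the lower curves. Equation (\ref{eq:xi}) is an assumed form of saturation. Its scale is set by the effusive flux through the surface $U=\eta k_BT$, which without gravity is $0.086\,\eta^2e^{-\eta}\bar v/\ell$ in our units. The evaporation flux counted in case B, $\tilde\gamma e^{-\eta}I_{11/2}$, is less than half of this. Secondary collisions of lost atoms and the finite escape time of spilled atoms are not modelled.

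Third, we assume ergodic motion, a perfect knife and an energy-independent cross section. Experiments can fall short of these conditions. The stall observed in Ref.~\cite{Xiong13} lies a factor of 20 below Eq.~(\ref{eq:ceiling}), although that formula omits background loss and refers to a different ramp.

Fourth, the endpoint is the critical point of the ideal gas. We omit the mean-field energy, which is about $0.45k_BT$ at the center at the end of the lower curves. We also omit the discreteness of the lowest trap levels, which spin flips broaden strongly \cite{Bergeman89}. We make no claim about the size or lifetime of a condensate beyond this point.

\section{Conclusion}

In the standard kinetic model, Majorana loss does not keep a sufficiently large cloud from reaching the Bose-Einstein transition in a bare quadrupole trap. With the gradient, vacuum and initial PSD of the single-cell apparatus of Xiong et al., $2.0\times10^9$ atoms reach the critical point in less than 9 s with no ODT. This initial number is 15 times theirs, and the guaranteed number at the transition is 13 times theirs. The final PSD is about 50 times the highest bare-trap measurement known to us. Measuring how the stall depends on the initial atom number would test Eq.~(\ref{eq:ceiling}) directly, and could be done in existing setups.

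\begin{thebibliography}{99}
\bibitem{Petrich95} W. Petrich, M. H. Anderson, J. R. Ensher, and E. A. Cornell, Phys. Rev. Lett. \textbf{74}, 3352 (1995).
\bibitem{Davis95} K. B. Davis et al., Phys. Rev. Lett. \textbf{75}, 3969 (1995).
\bibitem{Heo11} M.-S. Heo, J. Choi, and Y. Shin, Phys. Rev. A \textbf{83}, 013622 (2011).
\bibitem{Dubessy12} R. Dubessy et al., Phys. Rev. A \textbf{85}, 013643 (2012).
\bibitem{Lin09} Y.-J. Lin, A. R. Perry, R. L. Compton, I. B. Spielman, and J. V. Porto, Phys. Rev. A \textbf{79}, 063631 (2009).
\bibitem{Xiong13} D. Xiong, F. Wang, X. Li, T.-F. Lam, and D. Wang, arXiv:1303.0333.
\bibitem{Gotlibovych12} I. Gotlibovych et al., arXiv:1212.4108.
\bibitem{Pur23} C. P\"ur et al., arXiv:2301.08172.
\bibitem{Wilson26} J. M. Wilson et al., arXiv:2603.17119.
\bibitem{Arvizu26} A. A. Arvizu-Velazquez, A. del R\'io-Lima, S. Dond\'e-Rodr\'iguez, and F. J. Poveda-Cuevas, arXiv:2603.20446.
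\bibitem{Luiten96} O. J. Luiten, M. W. Reynolds, and J. T. M. Walraven, Phys. Rev. A \textbf{53}, 381 (1996).
\bibitem{Yamashita99} M. Yamashita, M. Koashi, and N. Imoto, Phys. Rev. A \textbf{59}, 2243 (1999).
\bibitem{Alarcon19} M. A. Alarc\'on, C. J. Riggert, and F. Robicheaux, J. Phys. B \textbf{52}, 155004 (2019); arXiv:1903.11443.
\bibitem{Klempt06} C. Klempt et al., Phys. Rev. A \textbf{73}, 013410 (2006).
\bibitem{Majorana32} E. Majorana, Nuovo Cimento \textbf{9}, 43 (1932).
\bibitem{Ma03} Z.-Y. Ma, A. M. Thomas, C. J. Foot, and S. L. Cornish, J. Phys. B \textbf{36}, 3533 (2003).
\bibitem{Burt97} E. A. Burt et al., Phys. Rev. Lett. \textbf{79}, 337 (1997).
\bibitem{Sackett97} C. A. Sackett, C. C. Bradley, and R. G. Hulet, Phys. Rev. A \textbf{55}, 3797 (1997).
\bibitem{Bergeman89} T. H. Bergeman, P. McNicholl, J. Kycia, H. Metcalf, and N. L. Balazs, J. Opt. Soc. Am. B \textbf{6}, 2249 (1989).
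\end{thebibliography}

\end{document}
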